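\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PBD}{\mathcal{P}_{\overline{\mathcal{BD}}}}
\newcommand{\Bd}{\overline{Bd}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title{An elementary proof of Puig's theorem on linear recurrence and essential idempotents of $\beta\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
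A sequence of operators has property $\PBD$ if each non-empty open set is visited by some orbit along a set of positive upper Banach density. For slowly varying $|\lambda_n|$, Puig proved that $(\lambda_nT^n)_n$ has this property exactly when $T$ satisfies a form of multiple recurrence expressed through an essential idempotent of $\beta\N$. His proof rests on an ergodic theorem of Bergelson and McCutcheon. We give a short elementary proof which quotes no recurrence or density theorem and works for all idempotents at once. Its core is a proof of the density Hales--Jewett theorem in which the usual tiling by subspaces is replaced by the choice of a maximizer. Finally, we show that Puig's theorem implies Szemer\'edi's theorem.
\end{abstract}

KEYWORDS: \emph{multiple recurrence, upper Banach density, essential idempotent, $\D$-recurrence, density Hales--Jewett theorem}

\section{Introduction}

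This paper concerns the multiple recurrence of linear operators whose orbits visit open sets with positive density.

Szemer\'edi's theorem \cite{Sz} finds arithmetic progressions in every set of integers of positive density. Costakis and Parissis \cite{CP} applied it to the visiting times of scaled orbits $(\lambda_nT^nx)_n$ and obtained a sufficient condition for $T$ to be topologically multiply recurrent. Puig \cite{Puig} turned their result into a characterization. In his conclusion, the starting points of the progressions have positive upper Banach density and the common differences form a member of an essential idempotent of $\beta\N$. To reach it he used the Szemer\'edi theorem for generalized polynomials of Bergelson and McCutcheon \cite{BM}, which is proved by means of the structure theory of measure preserving systems. Cardeccia and Muro \cite[Remark 5.8]{CM} later gave a simple proof of an analogous characterization in which densities and idempotents do not appear.

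Here we prove Puig's theorem from the definitions. The whole argument, including its Szemer\'edi-type part, is in Section \ref{sec.proof}. It uses averages over finite sets and the pigeonhole principle.

\subsection{Preliminaries and main results}

Throughout, $T$ is a bounded linear operator on a separable infinite-dimensional complex Banach space $X$, and $\N=\{1,2,\dots\}$. For $F\subseteq\N$ we write $F-n=\{a\in\N:a+n\in F\}$. The \emph{upper Banach density} of $F$ is
\[
\Bd(F)=\limsup_{|I|\to\infty}\frac{|F\cap I|}{|I|},
\]
where $I$ ranges over the finite intervals of $\N$. We call $F$ \emph{null} if $\Bd(F)=0$. Translates and finite unions of null sets are null. The complements of the null sets are the sets of lower Banach density $1$, and they form a filter $\underline{\mathcal{BD}}_1$. Thus $\underline{\mathcal{BD}}_1\text{-}\lim_n t_n=1$ means that $\{n:|t_n-1|\geq\eta\}$ is null for every $\eta>0$.

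\begin{definition}
A sequence $(T_n)_n$ of operators on $X$ has \emph{property $\PBD$} if each non-empty open $U\subseteq X$ admits a vector $x$ with $\Bd\{n:T_nx\in U\}>0$.
\end{definition}

An ultrafilter $p\in\beta\N$ is \emph{idempotent} if
\[
E\in p\iff\{k\in\N:E-k\in p\}\in p\qquad(E\subseteq\N).
\]
It is \emph{essential} if, in addition, none of its members is null. Let $\D$ be the set of essential idempotents. Given non-zero complex numbers $(\lambda_n)_n$, put
\[
K(x,U,r)=\Big\{k\in\N:\ \Bd\Big\{a\in\N:\lambda_aT^ax\in\bigcap_{j=0}^rT^{-jk}U\Big\}>0\Big\}.
\]

\begin{definition}
$T$ is \emph{topologically $\D$-recurrent with respect to $(\lambda_n)_n$} if some $p\in\D$ has the following property: each non-empty open $U\subseteq X$ admits a vector $x$ with $K(x,U,r)\in p$ for all $r\in\N$.
\end{definition}

We can now state the main result. The equivalence is \cite[Theorem 8]{Puig}, and the last assertion is a small addition to it.

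\begin{theorem}\label{main}
Let $(\lambda_n)_n$ be non-zero complex numbers, let $p\in\D$ and $A\in p$, and assume that
\begin{equation}\label{slow}
\underline{\mathcal{BD}}_1\text{-}\lim_n\Big|\frac{\lambda_n}{\lambda_{n+k}}\Big|=1\qquad\text{for all }k\in A.
\end{equation}
Then $(\lambda_nT^n)_n$ has property $\PBD$ if and only if $T$ is topologically $\D$-recurrent with respect to $(\lambda_n)_n$. In that case, each non-empty open $U$ admits a vector $x$ such that all the sets $K(x,U,r)$ belong to every idempotent of $\beta\N$, and in particular to the given $p$.
\end{theorem}

On the way we prove two known results. The first is a case of the IP Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK85}.

\begin{proposition}\label{ip}
If $\Bd(F)>0$ and $r\in\N$, then every idempotent of $\beta\N$ contains the set
\[
R_r(F)=\Big\{k\in\N:\ \Bd\Big(\bigcap_{j=0}^r(F-jk)\Big)>0\Big\}.
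\]
\end{proposition}

The second is their density Hales--Jewett theorem \cite{FK91}. Let $\Gamma$ be a finite non-empty alphabet. A \emph{$d$-variable word} $V$ over $\Gamma$ is a word made of letters and of $d\geq1$ variables, each variable occurring at least once. If $V$ has length $n$, substitution of letters for the variables gives a map $V:\Gamma^d\to\Gamma^n$. A one-variable word $L$ is called a \emph{line}, and $C\subseteq\Gamma^n$ is \emph{line-free} if it contains $\{L(j):j\in\Gamma\}$ for no line $L$. The density $\dens B$ of a subset $B$ of a finite set is the proportion of that set which it occupies.

\begin{theorem}\label{dhj}
The largest density of a line-free subset of $\Gamma^n$ tends to $0$ as $n\to\infty$.
\end{theorem}

The order of deduction is
\[
\text{Theorem \ref{dhj}}\ \Longrightarrow\ \text{Proposition \ref{ip}}\ \Longrightarrow\ \text{Theorem \ref{main}}.
\]
The first implication is standard. The second uses the computation with scaled orbits from \cite[Theorem 3.8]{CP} and \cite{Puig}, and the division of the circle into arcs from \cite[Lemma 3.7]{CP}. We apply this division directly to the visiting times, so no reduction to positive scalars is needed. The auxiliary ultrafilters of \cite{Puig} are not needed either.

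The main simplification is in the proof of Theorem \ref{dhj}. Combinatorial proofs were given by Polymath \cite{Pol}, by Dodos, Kanellopoulos and Tyros \cite{DKT}, and recently by Hubi\v{c}ka, Kone\v{c}n\'y and Todor\v{c}evi\'c \cite{HKT}. The last is the shortest we know and the closest to ours. We take from it the extremal setting, the argument of Fact 1 (a form of \cite[Lemma 4]{DKT}), and the concluding substitution, which goes back, like insensitive sets, to Shelah \cite{Sh}. All three proofs partition an insensitive set, up to a small error, into combinatorial subspaces. This is done by an iterative construction, which is the most technical part of \cite{HKT} (Section 3 there). We construct no partition. In Fact 2 we choose an insensitive set that maximizes a signed mean, as in the Hahn decomposition, and a single subspace then yields a contradiction. We have not found this argument in the literature.

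Finally, in Section \ref{sec.converse} we deduce Szemer\'edi's theorem from Theorem \ref{main}. This is not used in the proof. It shows that the linear structure offers no way around the combinatorics.

\section{Sequences of operators with property $\PBD$}\label{sec.proof}

\subsection{Proof of Theorem \ref{main}}

If $T$ is topologically $\D$-recurrent with respect to $(\lambda_n)_n$, then each non-empty open $U$ admits an $x$ with $K(x,U,1)\neq\emptyset$. The term $j=0$ gives $\Bd\{a:\lambda_aT^ax\in U\}>0$, so property $\PBD$ holds.

Conversely, assume property $\PBD$ and let $U$ be non-empty and open. Choose a non-empty open set $U'$ and $\eta>0$ such that $zU'\subseteq U$ whenever $|z-1|<2\eta$. Choose $x$ such that $\{n:\lambda_nT^nx\in U'\}$ is not null. Fix $\tau\in A$ and cut the unit circle into finitely many arcs of length less than $\eta$. Sort the elements $n$ of this set by their residue modulo $\tau$ and by the arc containing $\lambda_n/|\lambda_n|$. One of the resulting sets, say $F$, is not null. By Proposition \ref{ip}, it is enough to prove that
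\[
R_r(F)\subseteq K(x,U,r)\qquad\text{for all }r\in\N.
\]

Let $k\in R_r(F)$. It is a difference of two elements of $F$, hence a multiple of $\tau$. Therefore $z_{a,j}=\lambda_a/\lambda_{a+jk}$ is the product of the quotients $\lambda_{a+i\tau}/\lambda_{a+(i+1)\tau}$ with $0\leq i<jk/\tau$. By \eqref{slow} for $\tau$, there is a null set $Z$ such that $\big||z_{a,j}|-1\big|<\eta$ for all $a\notin Z$ and $0\leq j\leq r$.

The set $\bigcap_{j=0}^r(F-jk)\setminus Z$ is not null. For $a$ in this set and $0\leq j\leq r$, the choice of arcs gives $\big|z_{a,j}/|z_{a,j}|-1\big|<\eta$. Hence $|z_{a,j}-1|<2\eta$ and
\[
T^{jk}(\lambda_aT^ax)=z_{a,j}\,\lambda_{a+jk}T^{a+jk}x\in z_{a,j}U'\subseteq U.
\]
Thus $k\in K(x,U,r)$. \qed

\begin{remark}
$(a)$ If $\lambda_n=1$ and $x$ is a reiteratively hypercyclic vector, that is, its orbit visits every non-empty open set along a non-null set, then the same $x$ serves for every $U$. This recovers \cite[Theorem 9]{Puig}.

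$(b)$ We used \eqref{slow} for only one value of $k$. The remark after the proof in \cite{Puig}, following \cite[Example 3.13]{CP}, proposes a counterexample to such a weakening. It uses the backward shift $B$ and scalars which are constant on dyadic blocks, apart from a null set. However, that sequence $(\lambda_nB^n)_n$ does not have property $\PBD$. For $k\geq1$, the vectors $u$ and $B^ku$ cannot both lie in the open ball of radius $1/2$ about $e_0$, as the $k$th coordinate of $u$ shows. So an orbit visits this ball at most once for each value of the scalar.
\end{remark}

\subsection{Proof of Proposition \ref{ip}}

The following standard consequence of Theorem \ref{dhj} will also serve in the inductive proof of that theorem.

\begin{lemma}\label{many}
Assume that Theorem \ref{dhj} holds for the alphabet $\Gamma$. For all $d\in\N$ and $\delta>0$ there are $m\in\N$ and $c\in(0,1]$ with the following property. If $(B_u)_{u\in\Gamma^m}$ are subsets of a finite non-empty set $\Omega$ with average density at least $\delta$, then some $d$-variable word $V$ of length $m$ over $\Gamma$ satisfies
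\[
\dens\bigcap_{w\in\Gamma^d}B_{V(w)}\geq c.
\]
\end{lemma}

\begin{proof}
For $d=1$, choose $m$ such that line-free subsets of $\Gamma^m$ have density at most $\delta/2$. Then $\{u:y\in B_u\}$ contains a line for a proportion at least $\delta/2$ of the points $y\in\Omega$. There are at most $(|\Gamma|+1)^m$ lines, so one line works with $c=\frac\delta2(|\Gamma|+1)^{-m}$.

To pass from $d$ to $d+1$, take $(m,c)$ for $(1,\delta)$ and $(m',c')$ for $(d,c)$. Let sets $B_{uv}$ be given, where $u\in\Gamma^m$ and $v\in\Gamma^{m'}$. Apply the first case to the subsets $\{(v,y):y\in B_{uv}\}$ of $\Gamma^{m'}\times\Omega$. We get a line $L$ such that the sets $\bigcap_jB_{L(j)v}$, $v\in\Gamma^{m'}$, have average density at least $c$. These sets yield a $d$-variable word $V$. The concatenation $LV$, with distinct variables, works with the constant $c'$.
\end{proof}

Let $p$ be an idempotent. We first recall Galvin's observation that, for every $m$, each $E\in p$ contains all non-empty sums of distinct terms of some sequence $k_1,\dots,k_m$. Indeed, choose $k_1\in E$ with $E-k_1\in p$, and apply induction on $m$ to $E\cap(E-k_1)$.

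Suppose that $R_r(F)\notin p$. Take $m$ and $c$ from Lemma \ref{many} for $\Gamma=\{0,\dots,r\}$, $d=1$ and $\delta=\Bd(F)/2$. Take $k_1,\dots,k_m$ as above for $E=\N\setminus R_r(F)$, and put $s(u)=\sum_iu_ik_i$ for $u\in\Gamma^m$.

Let $I$ run through a sequence of intervals with $|I|\to\infty$ and $|F\cap I|/|I|\to2\delta$. Eventually all the sets $B_u=I\cap(F-s(u))$ have density at least $\delta$ in $I$. Hence there is a line $L$, the same for infinitely many $I$, such that $\bigcap_jB_{L(j)}$ has density at least $c$ in $I$. Now $s(L(j))=b+jk$, where $b\geq0$ and $k\in E$ is the sum of the $k_i$ over the positions of the variable of $L$. So $\bigcap_j(F-jk)$ has density at least $c$ in infinitely many of the intervals $I+b$. This means that $k\in R_r(F)$, a contradiction. \qed

\subsection{Proof of Theorem \ref{dhj}}

We use induction on the size of the alphabet. Over one letter, line-free sets are empty. Let $r\geq1$, assume the theorem for $\Sigma=\{0,\dots,r-1\}$, and put $\Pi=\Sigma\cup\{r\}$. Lemma \ref{many} will be used only for $\Sigma$.

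We write $\E f$ for the mean of a function on $\Pi^n$. If $f$ is defined on $\Pi^{m+n}$ and $u\in\Pi^m$, the \emph{section} $f_u$ is the function $y\mapsto f(uy)$ on $\Pi^n$. Sections $D_u$ of sets are defined in the same way.

By a \emph{class} we mean a uniformly bounded family $\F$ of real functions on the sets $\Pi^n$, with a finite non-zero number of members for each $n\geq1$, which is closed under composition $f\mapsto f\circ V$ with variable words over $\Pi$. For example, the indicators of line-free sets form a class. Let $\mu_n(\F)$ be the largest mean of a member of $\F$ on $\Pi^n$. Sections of members are members, so $\mu_n(\F)$ is non-increasing in $n$. Call its limit $\mu(\F)$.

\medskip
\textbf{Fact 1:} \emph{For every class $\F$, every $m\in\N$ and every $\varepsilon>0$, there are $n\in\N$ and $f\in\F$ on $\Pi^{m+n}$ such that $\E f_u\geq\mu_n(\F)-\varepsilon$ for all $u\in\Pi^m$.}

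\medskip
Indeed, take $f$ of largest mean on $\Pi^{m+n}$. The numbers $\mu_n(\F)-\E f_u$ are non-negative. Their sum is $|\Pi|^m\big(\mu_n(\F)-\mu_{m+n}(\F)\big)$, which tends to $0$ as $n\to\infty$. This proves Fact 1.

\medskip
For $j\in\Pi$, let $\varphi_j$ replace every letter $r$ of a word by $j$. Thus $\varphi_r$ is the identity. For $j\in\Sigma$, a set $D\subseteq\Pi^n$ is \emph{$j$-insensitive} if membership of $x$ in $D$ depends only on $\varphi_j(x)$. Such sets are closed under Boolean operations. They are also closed under preimages by variable words, and so under sections, because $\varphi_j(w)$ determines $\varphi_j(V(w))$. Hence, for a class $\F$, the functions $f\one_D$ with $f\in\F$ and $D$ $j$-insensitive form a class $\F^j$.

\medskip
\textbf{Fact 2:} \emph{Let $\F$ be a class of functions with values in $[-1,1]$, and let $j\in\Sigma$. If $\mu(\F)\leq0$, then $\mu(\F^j)\leq0$.}

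\medskip
Suppose that $\mu(\F^j)>\gamma>0$. The functions $(f-\gamma)\one_D$, with $f\in\F$ and $D$ $j$-insensitive, form a class $\G$, and $\sigma=\mu(\G)\geq\mu(\F^j)-\gamma>0$. Choose $d$ with $\mu_d(\F)\leq\gamma/2$. Take $m,c$ from Lemma \ref{many} for $d$ and $\delta=\sigma/2$, and let $\varepsilon=\min(\sigma/2,c\gamma/4)$. Fact 1 gives $n$ and a member $(f-\gamma)\one_D$ of $\G$ on $\Pi^{m+n}$ with
\begin{equation}\label{near}
\E\big[(f_u-\gamma)\one_{D_u}\big]\geq\mu_n(\G)-\varepsilon\qquad\text{for all }u\in\Pi^m.
\end{equation}
Since $f-\gamma\leq1$, every $D_u$ has density at least $\sigma/2$. So there is a $d$-variable word $V$ over $\Sigma$ for which the $j$-insensitive set
\[
Y=\bigcap_{w\in\Sigma^d}D_{V(w)}\subseteq\Pi^n
\]
has density at least $c$. The section $D_u$ depends only on $\varphi_j(u)$, and $V$ does not contain the letter $r$. Hence $D_{V(w)}=D_{V(\varphi_j(w))}\supseteq Y$ for every $w\in\Pi^d$.

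For each $y\in\Pi^n$, the function $w\mapsto f(V(w)y)$ on $\Pi^d$ belongs to $\F$, so its mean is at most $\gamma/2$. Summing over $y\in Y$, we find some $u=V(w)$, $w\in\Pi^d$, with
\[
\E\big[(f_u-\gamma)\one_Y\big]\leq-c\gamma/2.
\]
Now remove $Y$ from $D_u$. The function $(f_u-\gamma)\one_{D_u\setminus Y}$ belongs to $\G$, and by \eqref{near} its mean is at least $\mu_n(\G)-\varepsilon+c\gamma/2>\mu_n(\G)$. This contradiction proves Fact 2.

\medskip
Let $\rho$ be the limit of the largest density of a line-free subset of $\Pi^n$, and suppose that $\rho>0$. Take $m,c$ from Lemma \ref{many} for $d=1$ and $\delta=\rho/2$, and let $\varepsilon=c\rho/3$.

The functions $\one_C-\rho$, with $C$ line-free, form a class with $\mu=0$. Apply Fact 2 successively for $j=0,\dots,r-1$. We obtain $l\in\N$ such that
\[
\E\big[(\one_C-\rho)\one_{M}\big]\leq2^{-r}\varepsilon
\]
whenever $C\subseteq\Pi^l$ is line-free and $M=H_0\cap\dots\cap H_{r-1}$, where each $H_j\subseteq\Pi^l$ is $j$-insensitive. The complement of such a set $M$ is a disjoint union of $2^r-1$ sets of the same form. Adding their inequalities gives
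\begin{equation}\label{key}
\dens C+\rho\dens M\leq\rho+\varepsilon\qquad\text{whenever }C\cap M=\emptyset.
\end{equation}

By Fact 1 there is a line-free set $G\subseteq\Pi^{m+ml+n}$ whose sections $G_u\subseteq\Pi^n$ all have density at least $\rho-\varepsilon$. For $w\in\Pi^m$ and $z=(x_1,\dots,x_m,y)$ in $\Omega=(\Pi^l)^m\times\Pi^n$, put
\[
S_z(w)=w\,\varphi_{w_1}(x_1)\cdots\varphi_{w_m}(x_m)\,y,\qquad B_w=\{z\in\Omega:S_z(w)\in G\}.
\]
Averaging first over $y$, we see that $\dens B_w\geq\rho-\varepsilon\geq\rho/2$ for every $w\in\Pi^m$. So there is a line $L$ over $\Sigma$ with $\dens\bigcap_{j\in\Sigma}B_{L(j)}\geq c$. Each $S_z$ is an $m$-variable word and $G$ is line-free, so this intersection is disjoint from $B_{L(r)}$.

Let $i$ be a position of the variable in $L$, and fix all components of $z$ except $x_i$. For $j\in\Sigma$, the word $S_z(L(j))$ depends on $x_i$ only through $\varphi_j(x_i)$. Hence $H_j=\{x_i:z\in B_{L(j)}\}$ is $j$-insensitive. The word $S_z(L(r))$ is $x_i$ with a fixed prefix and a fixed suffix. Hence $C=\{x_i:z\in B_{L(r)}\}$ is line-free. Apply \eqref{key} to these sets and average over the fixed components. We get
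\[
(\rho-\varepsilon)+\rho c\leq\rho+\varepsilon,
\]
contrary to $\varepsilon=c\rho/3$. Therefore $\rho=0$. This completes the proof of Theorem \ref{dhj}, and with it the proof of Theorem \ref{main}. \qed

\section{Szemer\'edi's theorem as a consequence}\label{sec.converse}

Fix $r\geq2$, and call $n,n+k,\dots,n+rk$ a \emph{progression} if $k\geq1$. For $\lambda_n=1$, Theorem \ref{main} implies:
\begin{itemize}
\item[$(*)$] if $(T^n)_n$ has property $\PBD$, then each non-empty open $U$ admits $k\in\N$ with $\bigcap_{j=0}^rT^{-jk}U\neq\emptyset$.
\end{itemize}
We show, without using Section \ref{sec.proof}, that $(*)$ already contains Szemer\'edi's theorem.

\begin{proposition}
Statement $(*)$ implies that, for each $\delta>0$ and all large $N$, every subset of $\{0,\dots,N-1\}$ of density at least $\delta$ contains a progression.
\end{proposition}

\begin{proof}
Suppose that $N_t\to\infty$ and that the sets $E_t\subseteq\{0,\dots,N_t-1\}$, $t\in\N$, have density at least $\delta$ and contain no progression. Choose integers $0\leq i(t)<t$ taking every value infinitely often.

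We define words $W_t$, with positions numbered from $0$. The word $W_0$ is a single letter $o$. For $t\geq1$, put $\ell=|W_{i(t)}|$ and $h=|W_{t-1}|+2\ell N_t$. The word $W_t$ has length $3h$. It begins with a copy of $W_{t-1}$, and a copy of $W_{i(t)}$ starts at each position $2h+2\ell e$ with $e\in E_t$. The remaining positions carry distinct new letters, said to be of \emph{stage} $t$. Let $\omega$ be the infinite word which begins with every $W_t$, and let $Q$ be its alphabet, which is infinite.

A progression of positions of $W_t$ which misses the letters of stage $t$ lies in one of these copies. Indeed, it has at least three terms, so it cannot meet both $[0,h)$ and $[2h,3h)$. If it lies in the second interval, its terms are $2h+2\ell e_j+s_j$ with $e_j\in E_t$ and $0\leq s_j<\ell$. The second differences of $(s_j)$ are multiples of $2\ell$ of modulus less than $2\ell$, so they vanish. Then $(e_j)$ is an arithmetic sequence in $E_t$, hence constant.

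By induction, every progression of positions of $\omega$ lies in a copy of some $W_t$, $t\geq1$, and meets a letter of stage $t$. Every occurrence of that letter occupies its original position in a copy of $W_t$. So for fixed $k$, each \emph{pattern} $(\omega_{n+jk})_{0\leq j\leq r}$ has an entry $q\neq o$, at some place $j$, such that no other pattern has $q$ at place $j$.

In $\ell^1(\Z_+\times Q)$, let $v_n=\sum_{i\geq0}2^{-i}e_{i,\omega_{n+i}}$, and let $X$ be the closed span of $(v_n)_{n\geq0}$. The formula $(T\xi)(i,q)=2\xi(i+1,q)$ defines an operator on $X$ with $Tv_n=v_{n+1}$. The positions $n$ at which a copy of $W_i$ starts have upper Banach density at least $\delta/(2|W_i|)$, and they satisfy $\|v_n-v_0\|\leq2^{2-|W_i|}$. The vectors $x=P(T)v_0$, with $P$ a polynomial, are dense in $X$, and $T^nx-x=P(T)(v_n-v_0)$. Hence $(T^n)_n$ has property $\PBD$.

By $(*)$ there are $k\in\N$ and a finite sum $\xi=\sum_nc_nv_n$ such that $\|T^{jk}\xi-v_0\|<1/(r+2)$ for $0\leq j\leq r$. Let $b(j,q)=(T^{jk}\xi)(0,q)$, which is the sum of the $c_n$ with $\omega_{n+jk}=q$. Then
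\[
|b(j,o)-1|+\sum_{q\neq o}|b(j,q)|<\frac1{r+2}\qquad(0\leq j\leq r).
\]
The case $j=0$ gives $|\sum_nc_n|>\frac{r+1}{r+2}$. On the other hand, group the $n$ by their patterns. Each group contributes some $b(j,q)$ with $q\neq o$, and different groups give different pairs $(j,q)$. Hence $|\sum_nc_n|<\frac{r+1}{r+2}$, a contradiction.
\end{proof}

\end{document}
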